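# Expansive actions and mean dimension: invariant measures, minimality and embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch and Tsukamoto proved that a $\mathbb Z^{k-1}$-action $R$ commuting with an expansive $\mathbb Z^k$-action $T$ has finite mean dimension, and that this mean dimension vanishes if $T$ has zero entropy. We weaken the hypothesis to continuum-wise expansiveness and strengthen the conclusion. If $R$ has positive mean dimension, then every character of $\mathbb Z^k$ is an eigenvalue of an ergodic measure of $T$ whose entropy is at least a fixed multiple of that mean dimension. In particular, unique ergodicity of $T$ forces $R$ to have mean dimension zero. We also prove a multiparameter version of Mañé's theorem on minimal expansive homeomorphisms, embed corank-one subactions of expansive actions in cubical shifts, and determine the amenable subgroups of a finitely generated group for which the finiteness theorem holds.

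## 1. Introduction

Throughout, $(X,d)$ is a nonempty compact metric space and actions on it are continuous. An action of a group $G$ is *expansive* if there is $c>0$ such that every closed set $C$ with more than one point satisfies $\operatorname{diam}(gC)>2c$ for some $g\in G$. It is *continuum-wise expansive* (*cw-expansive*) if this is required only of continua, that is, of connected closed sets.

### Known results

Mañé [Ma] proved that a space carrying an expansive homeomorphism is finite-dimensional, and that it is zero-dimensional if the homeomorphism is minimal. Fathi [Fa] proved that it is zero-dimensional if the entropy is zero. Kato [Ka] extended these results to cw-expansive homeomorphisms. For other groups, the best results I know are the following.

* Meyerovitch and Tsukamoto [MT, Theorems 1.4 and 1.8] proved that if $T$ is an expansive $\mathbb Z^k$-action and $R$ is a commuting $\mathbb Z^{k-1}$-action, then $\operatorname{mdim}(X,R)$ is finite and vanishes when $h_{\rm top}(T)=0$. Their proof bounds it by a multiple of $h_{\rm top}(T)$. They state analogues for commuting groups of polynomial growth, and for the subgroup $H$ of $H\times\mathbb Z$ with $H$ amenable. They ask for a $\mathbb Z^k$-version of Mañé's theorem on minimal homeomorphisms [MT, Problem 1.17].
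* Donoso, Jin, Maass and Qiao [DJMQ] proved that the $(k-1)$-dimensional directional mean dimensions of a cw-expansive $\mathbb Z^k$-action are bounded.
* Kopra and Salo [KS] proved that Mañé's finiteness theorem characterizes the virtually cyclic groups among finitely generated groups.

### New results

The main theorem improves both main theorems of [MT].

**Theorem A.** *Let $T$ be a cw-expansive $\mathbb Z^k$-action on $X$, $k\ge1$, and let $R$ be a $\mathbb Z^{k-1}$-action commuting with $T$. Then $\operatorname{mdim}(X,R)<\infty$. Moreover, with the constant $C_0$ of (4.5), the following hold whenever $\operatorname{mdim}(X,R)>0$.*

1. *Every character of $\mathbb Z^k$ is an eigenvalue of some ergodic $T$-invariant measure $\mu$ satisfying*
$$\operatorname{mdim}(X,R)\le C_0\,h_\mu(T).$$
2. *Every nontrivial ergodic $\mathbb Z^k$-action on a standard probability space has a non-product joining with some ergodic $T$-invariant measure satisfying the same inequality.*

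*The same $C_0$ works for every closed subset invariant under $T$ and $R$.*

An ergodic measure has only countably many eigenvalues, so we obtain the following.

**Corollary.** *In this setting $\operatorname{mdim}(X,R)\le C_0h_{\rm top}(T)$. Furthermore, $\operatorname{mdim}(X,R)=0$ in each of the following cases:*

* *$T$ is uniquely ergodic;*
* *more generally, $T$ has fewer than continuum many ergodic measures of positive entropy;*
* *every ergodic measure of $T$ of positive entropy is weakly mixing.*

To my knowledge these three criteria are new for $k\ge2$ even when $T$ is expansive, and for cw-expansive $T$ the entropy bound is also new. The hypotheses concern the measures of $T$, not those of $R$. So the theorem that uniquely ergodic systems have mean dimension zero [LW] does not apply. Indeed, the non-expansive $\mathbb Z^2$-action constructed in [DJMQ, §3] is uniquely ergodic and has a $\mathbb Z$-subaction of positive mean dimension.

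The next theorem gives an answer to [MT, Problem 1.17].

**Theorem B.** *Let $R$ be a $\mathbb Z^{k-1}$-action and $f$ a homeomorphism commuting with it, and suppose that together they generate a cw-expansive $\mathbb Z^k$-action. Let $Z$ be the weak\* closure of the set of ergodic $R$-invariant measures. If $f_*:Z\to Z$ is minimal, or has only countably many minimal sets, then $\operatorname{mdim}(X,R)=0$.*

For $k=1$ we have $Z=X$ and $\operatorname{mdim}(X,R)=\dim X$, so this contains the theorems of Mañé and Kato on minimal homeomorphisms. For $k=2$, minimality of $f$ on $X$ itself is not enough [MT, Proposition 1.15].

The last two theorems concern subactions. Let $G$ be generated by a finite symmetric set $S\ni e$, and let $H\le G$. The *Schreier graph* $G/H$ joins each coset $\gamma$ to the cosets $s\gamma$, $s\in S$.

**Theorem C.** *Suppose that the spheres about the vertex $H$ in $G/H$ have bounded size. This holds if $H$ is normal and $G/H$ is virtually cyclic, for example if $G=\mathbb Z^k$ and $H$ has rank $k-1$.*

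1. *If $G$ acts expansively on $X$, then $X$ embeds $H$-equivariantly in the shift $([0,1]^D)^H$ for some finite $D$.*
2. *If $G$ acts cw-expansively, then there is a continuous $H$-equivariant map from $X$ to such a shift with totally disconnected fibres.*

*In both cases the dynamical dimension of $(X,H)$, in the sense of Meyerovitch [Me], is at most $D$.*

No freeness, marker property or amenability is assumed. Embeddability is strictly stronger than finite mean dimension: Dranishnikov and Levin [DL] constructed a free $\mathbb Z$-action of mean dimension zero that embeds in no cubical shift. Theorem C cannot extend to arbitrary commuting actions, since $X$ may be infinite-dimensional and $R$ trivial.

Let $\operatorname{ray}(G/H)$ be the supremum of the sizes of finite families of vertex-disjoint rays (one-way infinite simple paths) in $G/H$.

**Theorem D.** *For each cw-expansive action of $G$ on $X$ there is $m<\infty$ such that*
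$$\operatorname{mdim}(X,H)\le m\cdot\operatorname{ray}(G/H)$$
*for every amenable $H\le G$. Conversely, there is an expansive action of $G$ on a space $X_G$ such that $\operatorname{mdim}(X_G,H)\ge\operatorname{ray}(G/H)$ for every amenable $H\le G$.*

Thus the finiteness theorem holds for the pair $(G,H)$ exactly when $\operatorname{ray}(G/H)<\infty$. This includes all finitely generated groups $H\rtimes\mathbb Z$ with $H$ amenable. The characterization for $H=\{e\}$, and the idea of using disjoint rays, are due to [KS].

### Method

Mañé's argument, as adapted in [MT, DJMQ], bounds the dimension seen in a box by the size of its boundary. Our main tool, Proposition 3.4, refines this in two ways. It charges a point only for the boundary sites at which its orbit visits prescribed thin sets. It also lets each point use the cheapest of many nested boundaries. Positive mean dimension then forces orbits to correlate with every prescribed pattern of thin sets.

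## 2. Preliminaries

All covers are finite and open. As in [Me], we treat order as a function:
$$\operatorname{ord}(\mathcal V,x)=\#\{V\in\mathcal V:x\in V\}-1.$$
The number $\operatorname{Widim}_\varepsilon(X,\rho)$ is the least value of $\max_x\operatorname{ord}(\mathcal V,x)$ over covers of $\rho$-mesh at most $\varepsilon$. For finite $F\subset G$ put
$$d_F(x,y)=\max_{g\in F}d(gx,gy),\qquad \partial F=\{g\in F:Sg\not\subset F\}.$$
Write $\operatorname{diam}_F$ for $d_F$-diameter. For an amenable group $H$ with left Følner sequence $(Q_n)$,
$$\operatorname{mdim}(X,H)=\lim_{\varepsilon\to0}\lim_{n\to\infty}\frac{\operatorname{Widim}_\varepsilon(X,d_{Q_n})}{|Q_n|}.$$
All norms are sup norms, and $\mathbb T=\mathbb R/\mathbb Z$.

Fix a cw-expansive action of $G$, with $c$ as in the definition. Call a set $C$ *$F$-small* if $\operatorname{diam}_FC\le c$.

Let $\mathscr C$ be the family of continua in $X$, points included. In Section 6, for expansive actions, we will instead take all nonempty closed sets. Either family is $G$-invariant, is compact in the Hausdorff metric, and contains the union of any two of its members that intersect. Lemmas 2.1 and 2.2 hold for both.

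**Lemma 2.1.** *For each $\varepsilon>0$ there is $n(\varepsilon)\ge1$ such that every $C\in\mathscr C$ with $\operatorname{diam}_{S^{n(\varepsilon)}}C\le2c$ has $\operatorname{diam}C<\varepsilon$.*

*Proof.* Otherwise a Hausdorff limit of counterexamples has diameter at least $\varepsilon$, while all its translates have diameter at most $2c$. ∎

Put $\ell=n(c)$. Choose $\varepsilon_0\in(0,c]$ such that $d(x,y)<\varepsilon_0$ implies $d_{S^\ell}(x,y)<c$.

The next lemma replaces Fathi's hyperbolic metric. Its proof is Urysohn's construction with a modulus of continuity; compare [BY].

**Lemma 2.2.** *There are integers $a,m\ge1$ and a continuous map $\phi=(\phi_1,\dots,\phi_m):X\to[0,1]^m$ such that:*

1. *if $d(x,y)\ge\varepsilon_0$, then $\|\phi(x)-\phi(y)\|=1$;*
2. *if $s\ge1$ is an integer and $C\in\mathscr C$ is $S^{as}$-small, then $\operatorname{diam}\phi(C)<2^{-s}/8$.*

*Proof.* Let $\mathscr C_n$ be the compact family of $S^{n\ell}$-small members of $\mathscr C$. If $C,C'\in\mathscr C_{n+1}$ intersect, then $C\cup C'\in\mathscr C_n$. This follows by applying Lemma 2.1 to $g(C\cup C')$ for $g\in S^{n\ell}$.

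Call two closed sets *$n$-apart* if no member of $\mathscr C_n$ meets both. By Lemma 2.1, disjoint closed sets are $n$-apart for large $n$. For closed $A$, let $N_n(A)$ be the union of the members of $\mathscr C_n$ that meet $A$. This is a closed set containing $A$.

If $A$ and $B$ are $n$-apart, then $N_{n+1}(A)$ and $N_{n+1}(B)$ are disjoint. Choose an open $U\supset N_{n+1}(A)$ whose closure misses $N_{n+1}(B)$. Then
$$A,\ X\setminus U\ \text{ are $(n+1)$-apart},\qquad \overline U,\ B\ \text{ are $(n+1)$-apart}.\tag{2.1}$$

Now let $A,B$ be any disjoint closed sets. Put $U_1=X\setminus B$, and choose an open $U_0\supset A$ with $\overline{U_0}\subset U_1$. Take $n_0$ such that $\overline{U_0}$ and $B$ are $n_0$-apart. Repeated use of (2.1) gives open sets $U_t$, for dyadic $t\in[0,1]$, such that
$$\overline{U_t}\ \text{ and }\ X\setminus U_{t+2^{-j}}\ \text{ are $(n_0+j)$-apart for } t\in2^{-j}\mathbb Z\cap[0,1).$$
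As in Urysohn's lemma, $\varphi(x)=\inf(\{t:x\in U_t\}\cup\{1\})$ is continuous, equals $0$ on $A$, and equals $1$ on $B$.

If $\varphi(y)-\varphi(x)>2^{1-j}$, then $\varphi(x)<t<t+2^{-j}<\varphi(y)$ for some $t\in2^{-j}\mathbb Z$. Thus $x\in U_t$ and $y\notin U_{t+2^{-j}}$. It follows that $\operatorname{diam}\varphi(C)\le2^{1-j}$ for all $C\in\mathscr C_{n_0+j}$.

Cover $X$ by finitely many closed sets of diameter less than $\varepsilon_0/2$. Let the $\phi_i$ be the functions just constructed for all disjoint pairs of these sets, with a common $n_0$. If there is no such pair, take $\phi=0$. Then (1) holds. Taking $j=s+5$ gives (2) with $a=(n_0+6)\ell$. ∎

The following is the boundary argument of [Ma, Ka, MT, DJMQ].

**Lemma 2.3.** *Let $F\subset G$ be finite and nonempty. If a continuum $C$ satisfies $\operatorname{diam}\phi(gC)<1$ for all $g\in\partial F$, then $\operatorname{diam}_FC<c$.*

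*Proof.* By Lemma 2.2(1), $\operatorname{diam}(gC)<\varepsilon_0$ for $g\in\partial F$. Suppose that $\operatorname{diam}_FC\ge c$. Then there is a subcontinuum $C'$ with $c\le\operatorname{diam}_FC'\le2c$. Indeed, if $C$ itself is too large, take the component of a point $x$ in $\{y\in C:d_F(x,y)\le c\}$ and use the boundary bumping theorem [Na, Chapter V].

Let $g\in F$. If $S^\ell g\subset F$, then $\operatorname{diam}(gC')<c$ by Lemma 2.1. Otherwise $g\in S^\ell\partial F$, and $\operatorname{diam}(gC')<c$ by the choice of $\varepsilon_0$. This contradicts $\operatorname{diam}_FC'\ge c$. ∎

## 3. Covers that use the cheapest boundary

We use a standard fact of piecewise linear topology [RS, Chapter 2].

**(PL)** Given finitely many compact polyhedra $P_i$ in a convex polytope, the polytope has covers of arbitrarily small mesh whose order at each point of $P_i$ is at most $\dim P_i$.

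To obtain such a cover, take the open vertex stars of a fine triangulation in which every $P_i$ is a subcomplex.

**Lemma 3.1 (splitting).** *Let $\rho$ be a continuous pseudometric on $X$. Suppose that every continuum contained in a member of the cover $\mathcal W$ has $\rho$-diameter less than $\varepsilon$. Then there is a cover $\mathcal V$ of $\rho$-mesh less than $\varepsilon$ with $\operatorname{ord}(\mathcal V,x)\le\operatorname{ord}(\mathcal W,x)$ for all $x$.*

*Proof.* Choose compact sets $K_W\subset W$, $W\in\mathcal W$, that still cover $X$. Each component of $K_W$ is the intersection of its relatively clopen neighbourhoods, so one of these has $\rho$-diameter less than $\varepsilon$. Hence $K_W$ is a finite disjoint union of compact sets of $\rho$-diameter less than $\varepsilon$. Enlarge them to pairwise disjoint open subsets of $W$ with the same property. ∎

**Lemma 3.2 (sum; [Me, §2]).** *Covers $\mathcal V_1,\dots,\mathcal V_n$ have a common refinement whose order at each $x$ is at most $\sum_i\operatorname{ord}(\mathcal V_i,x)$.*

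*Proof.* Subordinate partitions of unity map $X$ to a product of simplices. They send $x$ into a face of dimension at most $\sum_i\operatorname{ord}(\mathcal V_i,x)$. Apply (PL) to the faces, with mesh so small that on each member some coordinate of each factor stays positive. Pull this cover back to $X$. ∎

The next lemma gives a minimum in place of a sum.

**Lemma 3.3 (minimum).** *Let $A$ be a finite set. For $\alpha\in A$, let $f_\alpha:X\to[0,1]$ be continuous, let $\delta_\alpha>0$, and let $t_\alpha\in[2\delta_\alpha,1-2\delta_\alpha]$. Let $\mathcal V$ be a cover with $\operatorname{diam}f_\alpha(V)<\delta_\alpha$ for all $\alpha$ and all $V\in\mathcal V$. Then there is a cover $\mathcal W$ such that no $f_\alpha$ takes both values $0$ and $1$ on a member of $\mathcal W$, and*
$$\operatorname{ord}(\mathcal W,x)\le\min\Bigl(\operatorname{ord}(\mathcal V,x),\ \#\{\alpha:|f_\alpha(x)-t_\alpha|<2\delta_\alpha\}\Bigr)\quad\text{for all }x.$$

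*Proof.* Discard empty members of $\mathcal V$ and choose $x_V\in V$ for each $V$. A subordinate partition of unity gives a map $p:X\to\Delta$ to the simplex with vertex set $\mathcal V$. Let $\Theta:\Delta\to[0,1]^A$ be the affine map sending the vertex $V$ to $(f_\alpha(x_V))_\alpha$. By convexity,
$$|\Theta_\alpha(p(x))-f_\alpha(x)|<\delta_\alpha.$$

Let $\kappa_\alpha:[0,1]\to[0,1]$ equal $0$ up to $t_\alpha-\delta_\alpha$, equal $1$ from $t_\alpha+\delta_\alpha$ on, and be affine in between. Put $\kappa=\prod_\alpha\kappa_\alpha$ and $q=\kappa\circ\Theta\circ p$. Then
$$f_\alpha(x)\le t_\alpha-2\delta_\alpha\ \Rightarrow\ q_\alpha(x)=0,\qquad f_\alpha(x)\ge t_\alpha+2\delta_\alpha\ \Rightarrow\ q_\alpha(x)=1.\tag{3.1}$$

Let $P_r$ be the union of the $r$-skeleton of the cube $[0,1]^A$ and the image under $\kappa\circ\Theta$ of the $r$-skeleton of $\Delta$. Since $\kappa\circ\Theta$ is piecewise linear, $P_r$ is a compact polyhedron of dimension at most $r$. If the first term of the minimum is at most $r$, then $q(x)\in P_r$ because $p(x)$ lies in the $r$-skeleton of $\Delta$. If the second term is at most $r$, then $q(x)\in P_r$ by (3.1).

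Apply (PL) to the sets $P_r$, with mesh less than $1$, and pull the cover back by $q$. This gives the order bound. The other assertion follows from (3.1). ∎

Let $\mathscr D_s$ be the set of the $2^s$ closed dyadic subintervals of $[0,1]$ of length $2^{-s}$. A *label* is an interval $I\in\mathscr D_s$ with $s=s(I)\ge1$. For each label choose a continuous $\psi_I:\mathbb R\to[0,1]$ that equals $1$ on the middle half of $I$ and vanishes outside the interior of $I$. Put
$$w_I=\sum_{i=1}^m\psi_I\circ\phi_i.$$
For every $x$ and $s$,
$$\sum_{I\in\mathscr D_s}w_I(x)\le m,\qquad \#\{I\in\mathscr D_s:w_I(x)>0\}\le m.\tag{3.2}$$

**Proposition 3.4.** *Let $F_0,\dots,F_n\subset G$ be finite and nonempty. Assign a label $I_j(g)$ to each $g\in\partial F_j$, and suppose that*
$$S^{a\,s(I_j(g))}g\subset F_{j+1}\qquad(0\le j<n,\ g\in\partial F_j).\tag{3.3}$$
*Then there is a cover $\mathcal V$ of $d_{F_0}$-mesh less than $c$ such that*
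$$\operatorname{ord}(\mathcal V,x)\le\min_{0\le j\le n}\ \sum_{g\in\partial F_j}w_{I_j(g)}(gx)\quad\text{for all }x.$$

*Proof.* Denote the $j$-th sum by $v_j(x)$. By downward induction on $j$ we construct covers $\mathcal W_j$ such that:

* every continuum in a member of $\mathcal W_j$ has $d_{F_j}$-diameter less than $c$;
* $\operatorname{ord}(\mathcal W_j,x)\le\min_{j\le i\le n}v_i(x)$.

At stage $j$, put $\delta_g=2^{-s(I_j(g))}/8$ for $g\in\partial F_j$, and
$$\rho(x,y)=\max_{g\in\partial F_j}\delta_g^{-1}\|\phi(gx)-\phi(gy)\|,$$
with $\rho=0$ if $\partial F_j$ is empty.

We first find a cover $\mathcal V'$ of $\rho$-mesh less than $1$. If $j=n$, take any such cover. If $j<n$, let $C$ be a continuum in a member of $\mathcal W_{j+1}$. By (3.3), $gC$ is $S^{a\,s(I_j(g))}$-small for each $g\in\partial F_j$. By Lemma 2.2(2), $C$ has $\rho$-diameter less than $1$. Lemma 3.1 therefore gives $\mathcal V'$ with $\operatorname{ord}(\mathcal V',\cdot)\le\operatorname{ord}(\mathcal W_{j+1},\cdot)$.

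Apply Lemma 3.3 to $\mathcal V'$ and the functions $f_{(g,i)}(x)=\phi_i(gx)$, for $g\in\partial F_j$ and $1\le i\le m$. Take $\delta_{(g,i)}=\delta_g$, and let $t_{(g,i)}$ be the midpoint of $I_j(g)$. Call the resulting cover $\mathcal W_j$. The count in Lemma 3.3 is at most $v_j(x)$, which gives the order bound. Lemma 2.3 gives the condition on continua.

Finally apply Lemma 3.1 to $\mathcal W_0$ and $d_{F_0}$. ∎

The case $n=0$ gives
$$\operatorname{Widim}_c(X,d_F)\le m|\partial F|.\tag{3.4}$$

## 4. Proof of Theorem A

Take $G=\mathbb Z^k$ and $S=\{-1,0,1\}^k$. Let $B_N$ and $Q_N$ be the integer cubes $[-N,N]^k$ and $[-N,N]^{k-1}$. Metrics $d_F$ refer to $T$, and metrics $d^R_Q$ to $R$. Put
$$\operatorname{wd}(T)=\limsup_{N\to\infty}\frac{\operatorname{Widim}_c(X,d_{B_N})}{N^{k-1}}.$$
This is finite by (3.4).

### Step 1: reduction to $T$

We apply Shereshevsky's coding argument, as used in [MT, §3], to continua. Choose $\eta>0$ such that $d(x,y)<\eta$ implies $d^R_{Q_1}(x,y)\le c$, and put $K=n(\eta)$.

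If a continuum $C$ is $B_{n+K}$-small, then $\operatorname{diam}T^uC<\eta$ for $u\in B_n$. Since the actions commute, $R^vC$ is $B_n$-small for $v\in Q_1$. By induction and Lemma 2.1, every $B_{KN+n(\varepsilon)}$-small continuum has $d^R_{Q_N}$-diameter less than $\varepsilon$. Lemma 3.1 now gives
$$\operatorname{Widim}_\varepsilon(X,d^R_{Q_N})\le\operatorname{Widim}_c(X,d_{B_{KN+n(\varepsilon)}}).$$
Hence
$$\operatorname{mdim}(X,R)\le(K/2)^{k-1}\operatorname{wd}(T)<\infty.\tag{4.1}$$
From now on assume $\operatorname{wd}(T)>0$, and put $\beta=\operatorname{wd}(T)/(4^kam)$.

### Step 2: correlation with every process

**Claim.** *Let $s\ge1$, and let $\nu$ be an ergodic shift-invariant measure on $\mathscr D_s^{\mathbb Z^k}$. There is an invariant probability measure $\lambda$ on $X\times\mathscr D_s^{\mathbb Z^k}$, with second marginal $\nu$, such that*
$$\lambda\{(x,\omega):w_{\omega_0}(x)>0\}\ge\beta/s.$$

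Choose $\omega$ generic for $\nu$ along the cubes $B_N$, and put $L=as$. Apply Proposition 3.4 to $F_j=B_{N+jL}$, $0\le j\le\lfloor N/L\rfloor$, with labels $I_j(u)=\omega_u$. The boundaries $\partial F_j$ are disjoint subsets of $B_{2N}$, and there are at least $N/L$ of them. Bounding the minimum by the average, we find $x_N\in X$ with
$$\operatorname{Widim}_c(X,d_{B_N})\le\frac LN\sum_{u\in B_{2N}}w_{\omega_u}(T^ux_N).$$
Since $|B_{2N}|=(4N+1)^k$, it follows that
$$\limsup_{N\to\infty}\frac1{|B_{2N}|}\sum_{u\in B_{2N}}w_{\omega_u}(T^ux_N)\ge\frac{\operatorname{wd}(T)}{4^kL}=\frac{m\beta}s.$$
Let $\lambda$ be a weak\* limit of the empirical measures of $(x_N,\omega)$ over $B_{2N}$, along a subsequence realizing this upper limit. It is invariant and has second marginal $\nu$. The continuous function $w_{\omega_0}(x)$ is at most $m$ and has integral at least $m\beta/s$. This proves the claim.

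### Step 3: the choice of process

Fix an integer $r$ so large that, with $M=2^r$ and $p_0=\beta/(2r)$,
$$p_0\sqrt M\ge em.\tag{4.2}$$
In particular $p_0>2m/M$. Write $[M]=\{0,\dots,M-1\}$, and identify $\mathscr D_{2r}$ with $[M]\times[M]$ by any bijection. Let $\Lambda_1(x),\Lambda_2(x)\subset[M]$ be the two projections of $\{I\in\mathscr D_{2r}:w_I(x)>0\}$. By (3.2), each has at most $m$ elements.

Let $(Y,\pi)$ be an ergodic $\mathbb Z^k$-system, and let $\xi:Y\to[M]$ be measurable. Let $\Omega=[M]^{\mathbb Z^k}$ carry the uniform Bernoulli measure. The product $Y\times\Omega$ is ergodic. Apply the claim, with $s=2r$, to its factor
$$(y,z)\mapsto\bigl(\xi(u\cdot y),z_u\bigr)_{u\in\mathbb Z^k}.$$
Lift the resulting measure to $X\times Y\times\Omega$ by the relatively independent joining over this factor. Almost every ergodic component of the lift still projects to the product measure on $Y\times\Omega$. A suitable component $\lambda$ therefore has this marginal and satisfies
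$$\lambda\{\xi(y)\in\Lambda_1(x)\}\ge p_0,\qquad\lambda\{z_0\in\Lambda_2(x)\}\ge p_0.\tag{4.3}$$
Its marginal $\mu$ on $X$ is ergodic.

### Step 4: the entropy of $\mu$

Let $\mathcal P$ and $\mathcal Z$ be the finite partitions determined by $\Lambda_2(x)$ and by $z_0$. Put $p=\lambda\{z_0\in\Lambda_2(x)\}\ge p_0$. The indicator of this event has entropy at most $p\log(e/p)$. Conditioning on it gives
$$H_\lambda(\mathcal Z\mid\mathcal P)\le p\log(e/p)+p\log m+(1-p)\log M.$$
On the other hand,
$$\log M=h_\lambda(\mathcal Z)\le h_\lambda(\mathcal P)+H_\lambda(\mathcal Z\mid\mathcal P)\le h_\mu(T)+H_\lambda(\mathcal Z\mid\mathcal P).$$
By (4.2),
$$h_\mu(T)\ge p\log\frac{pM}{em}\ge p_0\log\sqrt M=\frac{\beta\log2}4.\tag{4.4}$$
Together with (4.1), this gives $\operatorname{mdim}(X,R)\le C_0h_\mu(T)$ for every choice of $Y$ and $\xi$, where
$$C_0=\frac{4^{k+1}am}{\log2}\Bigl(\frac K2\Bigr)^{k-1}.\tag{4.5}$$
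The data $c,a,m,\phi,K$ remain valid on closed invariant subsets, so $C_0$ does too.

### Step 5: eigenvalues

Let $\chi(u)=e^{2\pi i\theta\cdot u}$ with $\theta\in\mathbb R^k$. Choose a real trigonometric polynomial $P$ on $\mathbb T$ with $P\ge\mathbf 1_{[0,1/M]}$ and $\int P\le2/M$. Let $q\ge1$ bound its degree, and put $\theta'=\theta/q!$.

In Step 3, let $Y$ be the closure of $\{\theta'\cdot u:u\in\mathbb Z^k\}$ in $\mathbb T$, with Haar measure and the action $y\mapsto y+\theta'\cdot u$. Put $\xi(y)=\lfloor My\rfloor$ for $y\in[0,1)$. By (4.3),
$$p_0\le\int\sum_{b\in\Lambda_1(x)}P(y-b/M)\,d\lambda=\sum_{|j|\le q}\int\gamma_j(x)e^{2\pi ijy}\,d\lambda,$$
where the $\gamma_j$ are bounded Borel functions and $0\le\gamma_0\le2m/M<p_0$. So the term with some index $j\ne0$ is nonzero.

For this $j$, the conditional expectation $\mathbb E_\lambda(e^{2\pi ijy}\mid x)$ is nonzero. It is an eigenfunction of $(X,\mu,T)$ with eigenvalue $u\mapsto e^{2\pi ij\theta'\cdot u}$. The eigenvalues of an ergodic system form a group, and $j$ divides $q!$. Hence $\chi$ is an eigenvalue of $\mu$. This proves (1).

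### Step 6: joinings

Let $(Y,\pi)$ be nontrivial and ergodic. If it has no atoms, choose $\xi$ uniformly distributed. If the marginal of $\lambda$ on $X\times Y$ were $\mu\times\pi$, we would have $\lambda\{\xi(y)\in\Lambda_1(x)\}\le m/M<p_0$, contrary to (4.3).

If $Y$ has an atom, it is a finite transitive system and has a nontrivial eigenvalue. The measure given by (1) for this eigenvalue shares a nontrivial factor with $Y$, so the two have a non-product joining. This proves (2). ∎

**Remark.** Steps 2–6 involve only $\operatorname{wd}(T)$. Lemmas 2.1 and 3.1 give $\operatorname{Widim}_\varepsilon(X,d_F)\le\operatorname{Widim}_c(X,d_{B_{N+n(\varepsilon)}})$ for every $F\subset B_N$. So every $(k-1)$-dimensional directional mean dimension of [DJMQ] is at most $\operatorname{wd}(T)$ divided by the volume of the Euclidean unit ball in $\mathbb R^{k-1}$. Theorem A and its corollary therefore hold for these directional mean dimensions too, with a constant independent of the direction.

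## 5. Proof of Theorem B

Put $T^{(v,n)}=R^vf^n$, and keep the notation $B_N,Q_N$. Assume that $f_*$ has only countably many minimal sets in $Z$.

We need levels at which the top and bottom faces of a box are both cheap. We will make the top cheap with bounded gaps, and the bottom cheap on runs longer than those gaps.

**Lemma 5.1.** *Let $\eta>0$, $q\ge1$ and $\sigma\in\{1,-1\}$. There are integers $s,q'\ge1$ and labels $I_0,I_1,\ldots\in\mathscr D_s$ with the following property, where $L=as$. For every $\nu\in Z$, every interval of $q'$ nonnegative integers contains $q$ consecutive integers $j$ such that*
$$\int w_{I_j}\circ f^{\sigma jL}\,d\nu<\eta.$$

*Proof.* Choose $s\geq 1$ with $2mq2^{-s}<\eta$, and put $\tau_0=f_*^{\sigma L}$. If $P$ is $\tau_0$-minimal, then $\bigcup_{0\le i<L}f_*^iP$ is $f_*$-minimal and contains at most $L$ minimal sets of $\tau_0$. So $\tau_0$ has countably many minimal sets. Choose an ergodic $\tau_0$-invariant measure on each. Then choose an irrational $\theta$ such that no $e^{2\pi in\theta}$ with $n\ne0$ is an eigenvalue of any of these measures.

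For $I\in\mathscr D_s$, choose a continuous $\zeta_I:\mathbb T\to[0,1]$ that equals $1$ on $I$ and has $\int\zeta_I\le2^{1-s}$. On $Z\times\mathbb T$ define
$$\tau(\nu,t)=(\tau_0\nu,t+\theta),\qquad\Psi(\nu,t)=\sum_{I\in\mathscr D_s}\zeta_I(t)\int w_I\,d\nu.$$
By (3.2), $\int\Psi(\nu,t)\,dt\le2m2^{-s}$ for every $\nu$. Let $O$ be the open set on which $\sum_{j=0}^{q-1}\Psi\circ\tau^j<\eta$.

We claim that $O$ meets every $\tau$-minimal set $P$. The projection of $P$ to $Z$ is $\tau_0$-minimal, and its chosen measure lifts to a $\tau$-invariant measure on $P$. For $n\ne0$, the conditional expectation of $e^{2\pi int}$ given $\nu$ vanishes, since otherwise it would be an eigenfunction with an excluded eigenvalue. So the lift is a product with Lebesgue measure. The integral of $\sum_{j<q}\Psi\circ\tau^j$ against it is at most $2mq2^{-s}<\eta$. This proves the claim.

Every forward orbit closure contains a minimal set, so every forward orbit enters $O$. By compactness the entry time is bounded, say by $q''$. Let $I_j$ contain the fractional part of $j\theta$. Then
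$$\int w_{I_j}\circ f^{\sigma jL}\,d\nu\le\Psi(\tau^j(\nu,0)),$$
and the lemma holds with $q'=q''+q$. ∎

*Proof of Theorem B.* Fix $\varepsilon,\eta>0$. Apply Lemma 5.1 with $\sigma=1$ and $q=1$, obtaining $L^+$, labels $I_j^+$ and $q'=q^+$. Then apply it with $\sigma=-1$ and $q=q^+$, obtaining $L^-$, labels $I_j^-$ and $q'=q^-$.

Put $j_0=n(\varepsilon)$, $J=\{j_0,\dots,j_0+q^--1\}$, and
$$u_j=w_{I_j^+}\circ f^{jL^+}+w_{I_j^-}\circ f^{-jL^-}.$$
For each $\nu\in Z$, the set $J$ contains $q^+$ consecutive indices at which the second term has integral less than $\eta$. At one of them the first term does too. Thus
$$\min_{j\in J}\int u_j\,d\nu<2\eta\qquad(\nu\in Z).\tag{5.1}$$

Let $L=\max(L^+,L^-)$, and consider the integer boxes
$$F_j=Q_{N+jL}\times[-jL^-,jL^+]\qquad(j\in J).$$
Give the points of $Q_N\times\{jL^+\}$ the label $I_j^+$, and those of $Q_N\times\{-jL^-\}$ the label $I_j^-$. Give the remaining points of $\partial F_j$ the label $[0,1/2]$. Condition (3.3) holds, because $a\,s(I_j^\pm)=L^\pm$ and $a\le L^\pm\le L$.

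There are $O(N^{k-2})$ remaining points, and none if $k=1$. Fix $N$ so large that, for each $j\in J$, their number is at most $\eta|Q_N|/m$.

The box $F_{j_0}$ contains $B_{n(\varepsilon)}+(Q_N\times\{0\})$. Proposition 3.4, followed by Lemmas 2.1 and 3.1, gives a cover $\mathcal V$ of $d^R_{Q_N}$-mesh less than $\varepsilon$ with
$$\operatorname{ord}(\mathcal V,x)\le U(x):=\eta|Q_N|+\min_{j\in J}\sum_{v\in Q_N}u_j(R^vx).$$

Let $\Gamma=(2N+1)\mathbb Z^{k-1}$. If $\nu'$ is ergodic for $R|_\Gamma$, then $\nu=|Q_N|^{-1}\sum_{v\in Q_N}R^v_*\nu'$ is ergodic for $R$. By (5.1),
$$\int U\,d\nu'\le|Q_N|\Bigl(\eta+\min_{j\in J}\int u_j\,d\nu\Bigr)\le3\eta|Q_N|.$$
By ergodic decomposition, $\int U\,d\nu'\le3\eta|Q_N|$ for all $\Gamma$-invariant $\nu'$. Since $U$ is continuous and limits of empirical measures are invariant,
$$\limsup_{n\to\infty}\ \max_x\frac1{|Q_n|}\sum_{v\in Q_n}U(R^{(2N+1)v}x)\le3\eta|Q_N|.$$

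Apply Lemma 3.2 to the covers $R^{-(2N+1)v}\mathcal V$, $v\in Q_n$. The common refinement has mesh less than $\varepsilon$ for the metric $d^R_{Q'}$, where $Q'=Q_N+(2N+1)Q_n$ is a cube with $|Q_N||Q_n|$ points. Its order is at most $(3\eta+o(1))|Q'|$ as $n\to\infty$. Since $\eta$ and $\varepsilon$ were arbitrary, $\operatorname{mdim}(X,R)=0$. ∎

## 6. Proof of Theorem C

We first check the stated example. A Cayley graph of an infinite virtually cyclic group is quasi-isometric to $\mathbb Z$. Take two vertices at distance $n$ from the identity that lie on the same side. A geodesic from the identity to one of them passes boundedly close to the other, so they are boundedly close to each other. Hence spheres have bounded size.

The construction follows the idea of Assouad's embedding [As]: sum the information from all scales, using separate coordinates for different residue classes of scales.

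Let $\mathscr C$ be the family of all nonempty closed sets in case (1), and of all continua in case (2). Take $a,m,\phi$ from Lemma 2.2. Write $|gH|$ for the distance from $H$ to $gH$, and let $B$ bound the sizes of the spheres. List the sphere of radius $n$ as $g_{n,1}H,\dots,g_{n,B}H$, allowing repetitions.

Put $P=3a+1$. For $0\le r<P$ and $1\le b\le B$, define
$$f_{r,b}(x)=\sum_{j\ge0}4^{-j}\phi(g_{r+jP,b}\,x),$$
omitting terms that correspond to empty spheres. Then $f=\frac34(f_{r,b})_{r,b}$ is a continuous map to $[0,1]^D$, where $D=mPB$. The map
$$\Phi(x)=(f(hx))_{h\in H}$$
is equivariant for the shift $(h'z)_h=z_{hh'}$. Both (1) and (2) follow once we show that $\Phi$ is nonconstant on every $C\in\mathscr C$ with more than one point.

Some translate of $C$ has diameter greater than $2c$, so $\operatorname{diam}\phi(gC)=1$ for some $g$. Choose such a $g$ with $n=|gH|$ minimal, and choose $x,y\in C$ with $\|\phi(gx)-\phi(gy)\|=1$.

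If $|g'H|<n$, then $\operatorname{diam}(g'C)<\varepsilon_0\le c$ by minimality. Consequently, if $t\ge1$ and $|g'H|=n-tP$, then $g'C$ is $S^{3at}$-small. By Lemma 2.2(2),
$$\operatorname{diam}\phi(g'C)<8^{-t}/8.$$

Write $g=g_{n,b}h$ with $h\in H$, and $n=r+j_0P$ with $0\le r<P$. Separating the terms $j=j_0$, $j>j_0$ and $j<j_0$, we get
$$4^{j_0}\|f_{r,b}(hx)-f_{r,b}(hy)\|\ \ge\ 1-\sum_{t\ge1}4^{-t}-\sum_{t\ge1}\frac{4^t8^{-t}}8\ =\ 1-\frac13-\frac18\ >\ 0.$$
Thus $\Phi(x)\ne\Phi(y)$.

It remains to bound the dynamical dimension. By definition [Me],
$$\dim(X,H)=\sup_{\mathcal U}\ \inf_{\mathcal V\text{ refining }\mathcal U}\ \sup_{\mu\ H\text{-invariant}}\int\operatorname{ord}(\mathcal V,x)\,d\mu.$$
For the shift $([0,1]^D)^H$ it equals $D$ [Me, Theorem 8.1].

Let $\varepsilon>0$. By compactness of the space of continua, there is $\delta>0$ such that every continuum whose $\Phi$-image has diameter less than $\delta$ has diameter less than $\varepsilon$. Choose a cover of the shift of mesh less than $\delta$ whose order has integral at most $D+\varepsilon$ for every invariant measure. Pull it back by $\Phi$ and apply Lemma 3.1. The result is a cover of $X$ of mesh less than $\varepsilon$ with the same integral bound. Hence $\dim(X,H)\le D$. ∎

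**Remark.** Shi [Sh] proved that every $\mathbb Z$-action of finite dynamical dimension embeds in a cubical shift. So when $H\cong\mathbb Z$, the conclusion of (1) also holds for cw-expansive actions.

## 7. Proof of Theorem D

### The upper bound

Assume that $r=\operatorname{ray}(G/H)$ is finite. For $\Omega\subset G/H$ put $\partial\Omega=\{\gamma\in\Omega:S\gamma\not\subset\Omega\}$.

We first show that every finite $\Omega_0\subset G/H$ lies in a finite $\Omega$ with $|\partial\Omega|\le r$. If there were $r+1$ disjoint paths from $\Omega_0$ to arbitrarily large spheres, König's lemma would give $r+1$ disjoint rays. So, by Menger's theorem, a set $\Sigma$ of at most $r$ vertices meets every path from $\Omega_0$ to some sphere enclosing $\Omega_0$. Let $\Omega$ consist of $\Sigma$ and all vertices reachable from $\Omega_0\setminus\Sigma$ without meeting $\Sigma$. This set is finite, contains $\Omega_0$, and has $\partial\Omega\subset\Sigma$.

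Fix $\varepsilon>0$ and apply this to $\Omega_0=S^{n(\varepsilon)}H/H$. Let $E$ be a set of representatives of the cosets in $\Omega$, and choose a finite $E'\subset H$ with $S^{n(\varepsilon)}\subset EE'$. Let $(Q_i)$ be a left Følner sequence in $H$. Then $Q_i'=E'Q_i$ is also left Følner, and $|Q_i'|/|Q_i|\to1$. Put $F_i=EQ_i'$.

Suppose that $gq\in\partial F_i$, where $g\in E$, $q\in Q_i'$ and $gH\notin\partial\Omega$. Then for some $s\in S$ we have $sg=g'h$ with $g'\in E$, $h\in H$ and $hq\notin Q_i'$. The element $h$ lies in a finite set independent of $i$, so there are $o(|Q_i|)$ such points $gq$. Therefore
$$|\partial F_i|\le(r+o(1))|Q_i|.$$

Since $S^{n(\varepsilon)}Q_i\subset F_i$, Lemmas 2.1 and 3.1 and inequality (3.4) give
$$\operatorname{Widim}_\varepsilon(X,d_{Q_i})\le\operatorname{Widim}_c(X,d_{F_i})\le m(r+o(1))|Q_i|.$$
Thus $\operatorname{mdim}(X,H)\le mr$.

### The lower bound

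Let
$$X_G=\{(p,z)\in S^G\times\mathbb T^G:\ z_{p_gg}=2z_g\text{ for all }g\in G\}.$$
This set is closed and invariant under the shift $(hx)_g=x_{gh}$.

The action is expansive. Two points with different $p$ are separated at a coordinate in the finite alphabet $S$. If two distinct points have the same $p$, their difference in $\mathbb T^G$ is nonzero at some $g$ and doubles at each step $g\mapsto p_gg$. So at some coordinate it has distance at least $1/4$ from $0$.

Take $b$ disjoint rays $(\gamma^i_n)_{n\ge0}$, $1\le i\le b$, in $G/H$. Write $\gamma^i_0=g_iH$ and $\gamma^i_{n+1}=s^i_n\gamma^i_n$ with $s^i_n\in S$. Define $p_g=s^i_n$ for $g\in\gamma^i_n$, and $p_g=e$ off the rays. This $p$ is fixed by $H$, so the fibre of $X_G$ over $p$ is a closed $H$-invariant set.

In this fibre, $z$ vanishes off the rays, is arbitrary on the cosets $\gamma^i_0$, and is determined by doubling on the rest of each ray. Hence $z\mapsto(z_{g_ih})_{i,h}$ conjugates the fibre to the shift $(\mathbb T^b)^H$, which has mean dimension $b$. Therefore $\operatorname{mdim}(X_G,H)\ge b$. ∎
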